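\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ostar}{\omega^*}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}

\title{A short proof of the isoperimetric inequality for free plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Chasman's theorem that the ball is the unique maximizer of the fundamental tone among free plates of given volume and given positive tension. One argument covers every dimension and every tension.

The trial functions are Chasman's. We find the fundamental modes of the ball by applying the Poincar\'e inequality to their gradients, and we obtain the required monotonicity by differentiating Bessel's equation once and using the boundary conditions. No recurrence relations, Taylor estimates or numerical checks are needed.
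\end{abstract}

\section{Free plates and their isoperimetric inequality}

The disk encloses the most area for its perimeter, and it is extremal in many problems of vibration as well. Among drums of equal area with a fixed rim, the round one sounds lowest. If the rim is left free, the round one sounds highest. Chasman \cite{thesis,C11} proved that the second statement persists for a plate under tension, which resists bending as well as stretching. Our purpose is to show that the plate requires little more work than the membrane.

\subsection*{The setting}
Fix $d\geq2$ and a tension $\tau>0$. The \emph{fundamental tone} of a smoothly bounded region $\Omega\subset\RR^d$ is
\begin{equation}\label{RQ}
\omega_1(\Omega)=\min\Big\{Q[u]:\ 0\neq u\in H^2(\Omega),\ \int_\Omega u\,dx=0\Big\},
\qquad
Q[u]=\frac{\int_\Omega |D^2u|^2+\tau|Du|^2\,dx}{\int_\Omega u^2\,dx},
\end{equation}
where functions are real-valued and $|D^2u|^2=\sum_{i,j}u_{x_ix_j}^2$. This number is the first nonzero eigenvalue of $\Delta^2-\tau\Delta$ with natural boundary conditions. The minimizers are the \emph{fundamental modes}.

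\subsection*{The result}
Write $\Omega^*$ for a ball with $|\Omega^*|=|\Omega|$.

\begin{thm}[Chasman]\label{main}
For every $d\geq 2$, every $\tau>0$ and every smoothly bounded region $\Omega\subset\RR^d$,
\[
\omega_1(\Omega)\leq\omega_1(\Omega^*).
\]
Equality holds exactly when $\Omega$ is a ball.
\end{thm}

Section~\ref{s:spec} lists the textbook facts that we take for granted. Sections~\ref{s:tone} and~\ref{s:bessel} contain one lemma each, and these two lemmas are the heart of the simplification. We apply them to the ball in Section~\ref{s:ball} and prove Theorem~\ref{main} in Section~\ref{s:proof}. A derivative computation is left to the Appendix.

\subsection*{Brief history}
The inequality for free membranes was conjectured by Kornhauser and Stakgold \cite{KS}, and proved by Szeg\H{o} \cite{Sz} for simply connected plane regions and by Weinberger \cite{W} in general. Chasman carried Weinberger's method over to plates in her thesis \cite{thesis}, published as \cite{C11,Cball}. We keep her framework. The factorization of the equation, the linearly extended trial functions, the formula for their energy and the notion of partial monotonicity all come from her work. We replace its three long steps, and use none of its lemmas without proof.
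\begin{itemize}
\item Chasman finds the fundamental mode of the ball by comparing Rayleigh quotients over spherical harmonics of all positive degrees, and then locating roots of two Bessel determinants. We observe instead that the gradient of a fundamental mode cannot have mean zero (Lemma~\ref{mean}). Symmetry does the rest.
\item Her proof that the radial part is concave rests on the sign of the fourth derivative of a Bessel function, obtained in several ranges of $d$ from recurrences and bounds on zeros. We use the single identity \eqref{key}.
\item Her proof of partial monotonicity separates large from small tension, and the latter case needs Taylor bounds and polynomial inequalities checked dimension by dimension. We use the second boundary condition and the one-line estimate \eqref{oneline}.
\end{itemize}

Later work has extended the theorem by building on the original proof: to some nonzero Poisson ratios \cite{C16}, to a stability estimate \cite{BCP}, and recently to the harmonic mean of the low eigenvalues \cite{HM}. The last of these quotes from Chasman both the form of the modes and the sign of the fourth derivative. It also makes use of the second boundary condition. We have seen only excerpts of it, and claim no priority for that idea.

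Three further devices are borrowed. Using derivatives of an eigenfunction as trial functions goes back at least to Payne \cite{P}. The computation \eqref{reilly} is a case of Reilly's formula \cite{R}, and the resulting comparison of plates with membranes is known for convex regions at zero tension \cite{Pr,BPS}. Centering the trial functions by a minimization follows \cite[Proposition~2]{FL}.

\section{The spectrum of the ball}\label{s:spec}

Let $B$ be the unit ball, and put $r=|x|$ and $\ostar=\omega_1(B)$.

\emph{The plate.} By Rellich's theorem the minimum in \eqref{RQ} is attained, and $\ostar>0$. The fundamental modes of $B$, together with $0$, form the vector space $X$ of solutions $u\in H^2(B)$ of
\begin{equation}\label{weak}
\int_B\Big(\sum_{i,j}u_{x_ix_j}\phi_{x_ix_j}+\tau Du\cdot D\phi-\ostar u\phi\Big)dx=0
\qquad\text{for all }\phi\in H^2(B).
\end{equation}
By interior elliptic regularity, each $u\in X$ is smooth in $B$ and satisfies $\Delta^2u-\tau\Delta u=\ostar u$ there.

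\emph{The membrane.} Let $\mu>0$ be the smallest nonzero Neumann eigenvalue of $-\Delta$ on $B$, so that
\begin{equation}\label{poincare}
\int_B|Dw|^2\,dx\geq\mu\int_Bw^2\,dx\qquad\text{for all $w\in H^1(B)$ with mean zero.}
\end{equation}
It is classical (see \cite{W}) that $\mu$ has an eigenfunction $v\in C^\infty(\overline B)$ whose restriction to $\partial B$ is a nonzero multiple of $x_1$.

\section{The fundamental tone compared with the membrane}\label{s:tone}

\begin{lemma}\label{mean}(Mean gradient)
We have $\ostar<\mu^2+\tau\mu$. Moreover, $\int_BDu\,dx\neq0$ for every fundamental mode $u$ of $B$.
\end{lemma}

\begin{proof}
Normalize the membrane mode by $\int_Bv^2\,dx=1$, so that $\int_B|Dv|^2\,dx=\mu$. On $\partial B$ we have $x\cdot Dv=0$. Differentiating this relation along the tangent vector $Dv$ gives $x\cdot(D^2v)Dv=-|Dv|^2$ on $\partial B$. Now integrate the identity $|D^2v|^2=\mu|Dv|^2+\frac12\Delta|Dv|^2$ over $B$:
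\begin{equation}\label{reilly}
\int_B|D^2v|^2\,dx=\mu^2+\int_{\partial B}x\cdot(D^2v)Dv\,dS=\mu^2-\int_{\partial B}|Dv|^2\,dS<\mu^2.
\end{equation}
Since $v$ has mean zero, $\ostar\leq Q[v]<\mu^2+\tau\mu$.

Suppose a fundamental mode $u$ had $\int_BDu\,dx=0$. Then \eqref{poincare} would apply to each $u_{x_k}$ as well as to $u$, giving
\[
\int_B|D^2u|^2+\tau|Du|^2\,dx\geq(\mu+\tau)\int_B|Du|^2\,dx\geq(\mu^2+\tau\mu)\int_Bu^2\,dx .
\]
This contradicts the bound just proved.
\end{proof}

\section{Bessel's equation}\label{s:bessel}

Since
\begin{equation}\label{lap}
\Delta\Big(f(r)\frac{x_1}{r}\Big)=\Big(f''+\frac{d-1}{r^2}(rf'-f)\Big)\frac{x_1}{r},
\end{equation}
the function $w=f(r)x_1/r$ solves $\Delta w=\lambda w$ precisely when
\begin{equation}\label{ode}
r^2f''+(d-1)(rf'-f)=\lambda r^2f .
\end{equation}
The exponents of this equation at the origin are $1$ and $1-d<0$. Its solutions that are bounded near $0$ are therefore the multiples of the odd entire function
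\[
f_\lambda(r)=\sum_{n=0}^\infty c_n\lambda^nr^{2n+1},\qquad c_0=1,\quad c_n=\frac{c_{n-1}}{2n(2n+d)}.
\]
Up to scaling, this is the ultraspherical Bessel function $j_1$ when $\lambda<0$ and its modified version $i_1$ when $\lambda>0$. We can treat the two together.

\begin{lemma}\label{bessel}
Let $\lambda>-\mu$ and $\lambda\neq0$, and write $f=f_\lambda$. On $(0,1]$ we have $f'>0$ and $\lambda f''>0$, and $f''(r)/r$ is strictly increasing.
\end{lemma}

\begin{proof}
If $f'(s)=0$ for some $s\in(0,1]$, then $f(sr)x_1/r$ is a Neumann eigenfunction of $B$. Its eigenvalue $-\lambda s^2$ is nonzero and less than $\mu$, which is impossible. As $f(0)=0$ and $f'(0)=1$, both $f'$ and $f$ are positive on $(0,1]$.

Put $q=\lambda(f'+2f/r)$. Differentiating \eqref{ode} and multiplying by $r^{d-1}$ gives $(r^{d+1}f'')'=r^{d+1}q$, and hence
\begin{equation}\label{key}
\frac{f''(r)}{r}=\int_0^1t^{d+1}q(tr)\,dt .
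\end{equation}
Because $\lambda q>0$, this shows that $\lambda f''>0$. Thus $\lambda f$ is strictly convex and vanishes at $0$, so $\lambda f'$ and $\lambda f/r$ are strictly increasing. The same is then true of $q$, and by \eqref{key} of $f''/r$.
\end{proof}

\section{The fundamental modes of the unit ball}\label{s:ball}

\begin{thm}\label{ball}
There is an odd entire function $R$ such that the functions $u_k=R(r)x_k/r$, $k=1,\dots,d$, form a basis of $X$, and
\begin{enumerate}
\item[(i)] $R'>0$ on $[0,1]$;
\item[(ii)] $R''(r)/r$ is increasing on $(0,1]$, and $R''(1)=0$;
\item[(iii)] $3(d-1)\big(R(1)-R'(1)\big)\leq\tau R'(1)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{[Part 1: symmetry.]} By Lemma~\ref{mean}, the linear map $\Phi:X\to\RR^d$ given by $\Phi u=\int_BDu\,dx$ is injective. If $T$ is an orthogonal matrix and $u\in X$, then $u\circ T\in X$ and $\Phi(u\circ T)=T^{-1}\Phi u$. The range of $\Phi$ is thus a nonzero subspace invariant under every $T$, and so $\Phi$ is bijective.

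Let $u_k=\Phi^{-1}e_k$ and $U=(u_1,\dots,u_d)$, so that $\Phi^{-1}e=e\cdot U$ for all $e\in\RR^d$. The elements $e\cdot U(Tx)$ and $(T^{-1}e)\cdot U(x)$ of $X$ have the same image under $\Phi$, and hence coincide. That is, $U(Tx)=TU(x)$. The choice $T=\operatorname{diag}(1,-1,\dots,-1)$ shows that $U(re_1)=R(r)e_1$ for some scalar function $R$, and then rotating gives $U(x)=R(r)x/r$.

\emph{[Part 2: factoring.]} Define $a,b>0$ by $a^4+\tau a^2=\ostar$ and $b^2=a^2+\tau$. Then $(\Delta+a^2)(\Delta-b^2)u_1=0$, and $a^2<\mu$ by Lemma~\ref{mean}. In the decomposition
\[
(a^2+b^2)u_1=(b^2-\Delta)u_1+(a^2+\Delta)u_1,
\]
the two summands solve $\Delta w=-a^2w$ and $\Delta w=b^2w$, respectively. Each is smooth in $B$ and, by \eqref{lap}, has the form $f(r)x_1/r$. Therefore
\[
R=\alpha f_{-a^2}+\beta f_{b^2}
\]
for constants $\alpha,\beta$, not both zero. In particular, $R$ extends to an odd entire function.

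\emph{[Part 3: boundary conditions.]} Let $\eta\in C^\infty[0,1]$ vanish near $0$. Take $u=u_k$ and $\phi=\eta(r)x_k/r$ in \eqref{weak} and sum over $k$. By Fact~\ref{sums} and polarization,
\[
\int_0^1\Big[R''\eta''+3(d-1)\Big(\frac Rr\Big)'\Big(\frac\eta r\Big)'+\tau R'\eta'+\Big(\frac{\tau(d-1)}{r^2}-\ostar\Big)R\eta\Big]r^{d-1}\,dr=0 .
\]
Integrate by parts to remove all derivatives from $\eta$. The resulting integrand vanishes, as compactly supported $\eta$ show. What remains is
\[
R''\eta'+\big[\tau R'-3(d-1)(R-R')-R'''-(d-1)R''\big]\eta=0\qquad\text{at }r=1.
\]
Since $\eta(1)$ and $\eta'(1)$ are arbitrary,
\begin{equation}\label{bc}
R''(1)=0,\qquad \tau R'(1)-3(d-1)\big(R(1)-R'(1)\big)=R'''(1).
\end{equation}

\emph{[Part 4: signs.]} Lemma~\ref{bessel} applies to $\lambda=-a^2$ and to $\lambda=b^2$. It gives $f_{-a^2}''(1)<0<f_{b^2}''(1)$, so the condition $R''(1)=0$ forces $\alpha\beta>0$. Replacing $R$ by $-R$ if necessary, we have $\alpha,\beta>0$, and then (i) and (ii) follow from the same lemma. By (ii) we have $R''\leq0=R''(1)$ on $[0,1]$. Hence $R'''(1)\geq0$, and \eqref{bc} yields (iii).
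\end{proof}

\section{Proof of the isoperimetric inequality}\label{s:proof}

Three steps remain:
\begin{itemize}
\item extending the modes of the ball to trial functions on $\Omega$;
\item comparing their energy density with its value on the unit sphere;
\item integrating this comparison.
\end{itemize}

Set $\rho=R$ on $[0,1]$ and $\rho(r)=R(1)+(r-1)R'(1)$ for $r>1$. By Theorem~\ref{ball}, the function $\rho$ is $C^2$, strictly increasing and concave, with $\rho(0)=0$. From now on $u_k=\rho(r)x_k/r$. These functions belong to $C^2(\RR^d)$, since $R(r)/r$ is a power series in $r^2$.

\begin{lemma}\label{center}(Trial functions)
Some translate of $\Omega$ satisfies $\int_\Omega u_k\,dx=0$ for $k=1,\dots,d$.
\end{lemma}

\begin{proof}
The function $P(x)=\int_0^{|x|}\rho(s)\,ds$ has gradient $(u_1,\dots,u_d)$ and tends to infinity with $|x|$. Hence $y\mapsto\int_\Omega P(x+y)\,dx$ has a minimum point, and at that point $\int_\Omega u_k(x+y)\,dx=0$ for every $k$.
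\end{proof}

Write $g=\rho/r$ and $h=-g'=(\rho-r\rho')/r^2$. By Fact~\ref{sums},
\begin{equation}\label{F}
\begin{aligned}
F(r)&:=\sum_{k=1}^d\big(|D^2u_k|^2+\tau|Du_k|^2-\ostar u_k^2\big)\\
&\phantom{:}=(\rho'')^2+\tau(\rho')^2-\ostar\rho^2+(d-1)\big(3h^2+\tau g^2\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{mono}(Partial monotonicity)
We have $F(r)>F(1)$ for $0<r<1$, and $F(r)<F(1)$ for $r>1$.
\end{lemma}

\begin{proof}
In \eqref{F}, the term $(\rho'')^2$ is nonnegative and vanishes for $r\geq1$. The term $\tau(\rho')^2$ is nonincreasing, and $-\ostar\rho^2$ is strictly decreasing. It therefore suffices to show that $G=3h^2+\tau g^2$ satisfies $G\geq G(1)$ on $(0,1]$ and $G\leq G(1)$ on $[1,\infty)$.

Let $c=h(1)=R(1)-R'(1)$, which is nonnegative by concavity, and note that $(r^2h)'=-r\rho''$. For $r\geq1$ this gives $h=c/r^2$. So $h$ and $g$ are nonnegative and nonincreasing there, and $G\leq G(1)$.

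For $r\leq 1$ it gives
\[
\frac{h(r)}{r}=-\int_0^1t^2\,\frac{R''(tr)}{tr}\,dt,
\]
which is decreasing in $r$ by Theorem~\ref{ball}(ii). Thus $h(r)\geq cr$, and integrating from $r$ to $1$ yields $g(r)\geq g(1)+\frac12c(1-r^2)$. Squaring these two inequalities, we find
\begin{equation}\label{oneline}
G(r)-G(1)\geq-3c^2(1-r^2)+\tau g(1)c(1-r^2)=c(1-r^2)\big(\tau R(1)-3c\big).
\end{equation}
The last factor is nonnegative, since $\tau R(1)\geq\tau R'(1)\geq3(d-1)c\geq3c$ by Theorem~\ref{ball}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $\Omega$, $\tau$ and $u(x)$ by $s\Omega$, $s^{-2}\tau$ and $u(x/s)$ multiplies the Rayleigh quotient by $s^{-4}$. As $\tau>0$ is arbitrary, we may assume $|\Omega|=|B|$. Translate $\Omega$ as in Lemma~\ref{center}. Using each $u_k$ in \eqref{RQ}, clearing denominators and summing, we obtain
\[
\big(\omega_1(\Omega)-\ostar\big)\int_\Omega\rho^2\,dx\leq\int_\Omega F\,dx .
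\]
On $B$ the $u_k$ are fundamental modes, so $\int_BF\,dx=0$. Since $|\Omega|=|B|$, it follows that
\[
\int_\Omega F\,dx=\int_{\Omega\setminus B}\big(F-F(1)\big)\,dx-\int_{B\setminus\Omega}\big(F-F(1)\big)\,dx\leq0,
\]
by Lemma~\ref{mono}. Hence $\omega_1(\Omega)\leq\ostar$.

If equality holds, then $\Omega\setminus B$ and $B\setminus\Omega$ have measure zero, because the inequalities in Lemma~\ref{mono} are strict. The open sets $\Omega$ and $B$ then have the same closure. A smoothly bounded region is the interior of its closure, so $\Omega=B$. Conversely, every ball gives equality, by translation invariance.
\end{proof}

\appendix
\section{A calculus fact}

These formulas appear in the appendix of \cite{thesis}. We include a proof for completeness.

\begin{fact}\label{sums}
Let $\rho$ be any $C^2$ function of $r>0$, and put $g=\rho/r$ and $u_k=g(r)x_k$. Then
\[
\sum_ku_k^2=\rho^2,\qquad
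\sum_k|Du_k|^2=(\rho')^2+(d-1)g^2,\qquad
\sum_k|D^2u_k|^2=(\rho'')^2+3(d-1)(g')^2 .
\]
\end{fact}

\begin{proof}
The first formula is clear. With $\theta=x/r$ we have
\begin{align*}
\partial_iu_k&=g\,\delta_{ik}+rg'\theta_i\theta_k,\\
\partial_i\partial_ju_k&=g'(\delta_{ij}\theta_k+\delta_{ik}\theta_j+\delta_{jk}\theta_i)+(rg''-g')\theta_i\theta_j\theta_k .
\end{align*}
The norms of these tensors are invariant under rotation, so we may take $\theta=e_1$. The first tensor is then diagonal, with entries $\rho',g,\dots,g$. The second has the entry $2g'+rg''=\rho''$ at $(1,1,1)$, the entry $g'$ at the three permutations of $(1,m,m)$ for each $m=2,\dots,d$, and zeros elsewhere.
\end{proof}

\end{document}
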